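\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathsf{P}}
\newcommand{\mean}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cf}[1]{\mathbf{1}\{#1\}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\gv}{\,|\,}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\rx}{\varepsilon}

\begin{document}
\begin{center}
  \large\textbf{On the first passage event of a subordinator:\\
    a short proof of its law and of its exact sampling}\\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We give short proofs of Chi's theorems on the law and the exact
  sampling of the first passage event of a subordinator across a
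  non-increasing boundary.  The hardest ingredient, the law of the
  creeping event, is obtained by integrating out an initial increment
  of the process.  This takes one change of variable and the
  Chapman--Kolmogorov equation.  It needs neither differentiability of
  the boundary nor continuity of the densities of the process.
  Termination of the sampling procedure follows from a count of its
  iterations.
\end{abstract}

\section{Introduction} \label{sec:intro}
A subordinator can pass a decreasing boundary by a jump, or it can
creep across, even when it has no drift.  An exact sampler of the
first passage event has to give both possibilities the right weight.
Chi \cite{chi} built such a sampler by embedding the subordinator of
interest in a more tractable one $S$, which is the sum of the
coordinates of a vector valued L\'evy process $X$.

In this paper, we reprove the three theorems of \cite{chi}.  They give
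1) the joint law of the passage time $\tau$ of $S$ across a boundary
$c$, the position of $X$ just before $\tau$, and the jump of $X$ at
$\tau$ \cite[Theorem~3.1]{chi}, 2) the explicit law of the last two
given $\tau$, including the creeping part \cite[Theorem~3.7]{chi}, and
3) the validity of the sampling procedure \cite[Theorem~4.1]{chi}.
They appear below as Theorems~\ref{thm:joint}, \ref{thm:conditional}
and \ref{thm:sampling}, under the same or weaker hypotheses.  No
result of \cite{chi} is used.

The difficulty is concentrated in the creeping formula
\begin{equation} \label{eq:creep}
  \pr\{\tau\in\dd t,\ S(\tau)=c(\tau)\} = g_t(c(t))\,|\dd c(t)|,
\end{equation}
where $g_t$ is the density of $S(t)$.  For linear $c$ it goes back to
Griffin and Maller \cite{gm}.  In \cite{chi} it is found by
differentiating $\pr\{\tau\le t\}$ and subtracting the contribution of
the jumps.  That argument needs the theorem that a subordinator with
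no drift cannot creep across a constant level
\cite[Theorem~III.4]{bertoin}, three lemmas to show that the density
of the passage time across a constant level is jointly continuous, and
a covering lemma for the points where $c$ has no derivative.
Gonz\'alez C\'azares, Lin and Mijatovi\'c \cite[Theorem~A.1]{glm1}
treat absolutely continuous $c$, again by computing the density of
$\tau$ in two ways.  Chaumont and Pellas \cite{cp} obtain
\eqref{eq:creep} for continuous $c$ from a more general theorem on
bivariate subordinators.  The last three papers all assume that
$g_t(x)$ is continuous in $(t,x)$.  Our proof needs neither this
assumption nor any of these auxiliary results.

\subsection{Overview of the proofs} \label{ssec:overview}
Fix $a>0$ and a Borel set $B\subset(a,\infty)$.  Let
$R(t)=c(t)-[S(t)-S(a)]$ for $t\ge a$.  Then $S$ meets $c$ at a time in
$B$ exactly when $S(a)$ lies in the image $R(B)$, and $S(a)$ is
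independent of $R$.  The function $R$ is strictly decreasing.  Its
jumps only leave gaps in its range, so all the length of $R(B)$ comes
from its continuous part, which is $c$.  Therefore
\[
  \pr\{S(a)\in R(B)\}
  = \mean\int_{R(B)} g_a(y)\,\dd y
  = \mean\int_B g_a(R(t))\,|\dd c(t)|
  = \int_B g_t(c(t))\,|\dd c(t)|,
\]
where the last step is $g_a*g_{t-a}=g_t$.  This is \eqref{eq:creep}.
The same computation with measure valued densities yields the position
of $X$ at the creeping time.

The two tools are known.  The change of variable is classical; see
\cite{by} for functions of finite variation, \cite{fp} for its use on
the range of a L\'evy process, and \cite{bl,dm} for related formulas
of Rice type.  Choosing densities by convolution, so that the
Chapman--Kolmogorov equation holds at every point, is a device found
in Hawkes \cite{hawkes}.  What we add is the observation that together
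they give the law of the creeping event directly.

For passage by a jump we use the compensation formula, as in
\cite[Proposition~III.2]{bertoin} and \cite{chi}, but one application
suffices.  The sampling procedure and its coupling with the process
are from \cite{chi}.  There, termination is proved by contradiction at
a limit of the iteration times.  We note instead that every iteration
but the last either uses up a jump of a compound Poisson process or
gains a fixed height.  Similar quantities govern the running time of a
different algorithm in \cite{glm2}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the textbook facts we use and proves
the change of variable.  Section~\ref{sec:distribution} proves the two
distributional theorems, and Section~\ref{sec:sampling} the sampling
theorem.  The statements of \cite{chi} involve conditioning on a null
event.  The Appendix, which goes beyond those statements, shows that
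this conditioning can always be defined without reference to the
boundary.  We do not revisit the examples in \cite{chi} or its
extensions to processes with jumps of both signs.

\section{Preliminaries} \label{sec:prelim}
Write $\norm u=u_1+\cdots+u_d$ for $u\in[0,\infty)^d$.  Let $X$ be a
L\'evy process in $[0,\infty)^d$ with no drift, L\'evy measure $\Pi$
and jump process $\Delta_X$.  Let $\Pi_S$ be the L\'evy measure of
$S=\norm X$ and $\overline\Pi_S(x)=\Pi_S(x,\infty)$.  We assume
throughout that $\Pi_S(0,\infty)=\infty$.  Besides the strong Markov
property and the disintegration of measures and kernels
\cite[Chapter~1]{kallenberg}, we use three facts.
\begin{enumerate}[label=(P\arabic*), itemsep=0em]
\item W.p.~1, $X$ is the sum of its jumps, and $S$ increases strictly
  to $\infty$.  A fixed time is w.p.~1 not a jump time
  \cite[Chapters~I and III]{bertoin}.
\item For Borel $f\ge0$, by the compensation formula
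  \cite[Section~O.5]{bertoin},
  \[
    \mean\sum_{t:\,\Delta_X(t)\ne0} f(t,X(t-),\Delta_X(t))
    =\int f(t,u,v)\,\dd t\,\pr\{X(t)\in\dd u\}\,\Pi(\dd v).
  \]
\item For $t>0$, the law of $S(t)$ has no atoms
  \cite[Theorem~27.4]{sato}.
\end{enumerate}

A \emph{boundary} is a continuous non-increasing function
$c:(0,\infty)\to\Reals$ with $0<c(0+)\le\infty$.  We write $|\dd c|$
for the Stieltjes measure of $-c$, and
$\tau^S_c=\inf\{t>0:S(t)>c(t)\}$.  The function $S-c$ is
right-continuous and strictly increasing, is negative near 0, and
tends to $\infty$.  Hence $0<\tau^S_c<\infty$ and, for all $t>0$,
\begin{equation} \label{eq:monotone}
  t<\tau^S_c \iff S(t)<c(t), \qquad
  t=\tau^S_c \iff S(t-)\le c(t)\le S(t).
\end{equation}

Disintegrate $\Pi(\dd v)=\int\Pi_S(\dd z)\,\Pi_z(\dd v)$, with $\Pi_z$
a probability measure on $\{\norm v=z\}$, and let $\Pi_0$ be the point
mass at 0.  Restricting this identity to $\{\norm v>a\}$ shows that
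$\Pi_z=\pr\{V\in\cdot\gv\norm V=z\}$ for $z>a$, if $V$ has law
$\cf{\norm v>a}\Pi(\dd v)/\overline\Pi_S(a)$.  So $\Pi_z$ is the
kernel used in \cite{chi}, and it does not depend on $a$.

\begin{lemma} \label{lemma:change}
  Let $Y$ be right-continuous and strictly increasing on $[a,\infty)$,
  and let $\mu$ be the non-atomic part of its Stieltjes measure
  $\dd Y$.  Then for Borel $F\ge0$,
  \[
    \int_\Reals\dd y\sum_{t>a:\,Y(t)=y}F(t)
    =\int_{(a,\infty)}F\,\dd\mu.
  \]
\end{lemma}
\begin{proof}
  Only $y\in I=(Y(a),Y(\infty))$ contribute.  For such $y$ let
  $\eta(y)=\inf\{t:Y(t)\ge y\}$.  Since $\eta(y)\le t$ if and only if
  $y\le Y(t)$, the map $\eta$ carries Lebesgue measure on $I$ to
  $\dd Y$ on $(a,\infty)$.  Let $E$ be the set of jump times of $Y$.
  If $Y(t)=y$, then $t=\eta(y)$.  Conversely, $Y(\eta(y))=y$ whenever
  $\eta(y)\notin E$.  So for $y$ outside the countable set $Y(E)$, the
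  sum equals $(F\mathbf 1_{E^c})(\eta(y))$.  The integral of this is
  $\int F\mathbf 1_{E^c}\,\dd Y=\int F\,\dd\mu$.
\end{proof}

\section{Law of the first passage event} \label{sec:distribution}
In this section $c$ is a boundary and $\tau=\tau^S_c$.

\subsection{Joint law}
By a \emph{version} we mean a probability kernel $k_t(s,\dd u)$, Borel
in $(t,s)$, that for each $t>0$ is a conditional law of $X(t)$ given
$S(t)=s$.  By (P3), a version can be altered at will on the graph of
$c$.  A formula containing $\pr\{X(t)\in\dd u\gv S(t)=c(t)\}$ must
therefore refer to a suitably chosen version.

\begin{theorem} \label{thm:joint}
  There is a version $k$ for which the following hold.

  1) For $t>0$, $u\in[0,\infty)^d$ and
  $v\in[0,\infty)^d\setminus\{0\}$,
  \begin{align}
    &\pr\{\tau\in\dd t,\,X(\tau-)\in\dd u,\,\Delta_X(\tau)\in\dd v\}
    \nonumber\\
    &\qquad=\cf{0\le c(t)-\norm u<\norm v}\,\dd t\,
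    \pr\{X(t)\in\dd u\}\,\Pi(\dd v), \label{eq:jump}\\
    &\pr\{\tau\in\dd t,\,X(\tau-)\in\dd u,\,\Delta_X(\tau)=0\}
    \nonumber\\
    &\qquad=\pr\{\tau\in\dd t,\,S(\tau)=c(\tau)\}\,k_t(c(t),\dd u).
    \label{eq:fit}
  \end{align}

  2) Given $(\tau,S(\tau-),\Delta_S(\tau))=(t,s,z)$, the pair
  $(X(\tau-),\Delta_X(\tau))$ has law $k_t(s,\dd u)\,\Pi_z(\dd v)$.
  This includes the case $z=0$, in which $s=c(t)$.
\end{theorem}
\begin{proof}
  By \eqref{eq:monotone}, a jump $v$ from position $u$ at time $t$
  occurs at $\tau$ exactly when $0\le c(t)-\norm u\le\norm v$.  So
  (P2) gives \eqref{eq:jump} with $\le$ in place of $<$.  The two
  forms agree, because $\pr\{S(t)=c(t)-\norm v\}=0$ for each $(t,v)$
  by (P3).  In particular, a jump at $\tau$ ends strictly above the
  boundary w.p.~1.  With \eqref{eq:monotone}, this shows
  \begin{equation} \label{eq:nojump}
    \{\Delta_X(\tau)=0\}=\{S(\tau)=c(\tau)\}\quad\text{w.p.~1}.
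  \end{equation}
  Take any version.  If the event in \eqref{eq:nojump} has positive
  probability, redefine $k_t(c(t),\cdot)$ as the law of $X(\tau)$
  given that event and $\tau=t$.  The result is a version by (P3), and
  it satisfies \eqref{eq:fit}.

  In \eqref{eq:jump}, disintegrate $\pr\{X(t)\in\dd u\}$ over
  $s=\norm u$ and $\Pi(\dd v)$ over $z=\norm v$.  The indicator
  depends only on $(t,s,z)$, so 2) follows for $z>0$.  For $z=0$ it is
  \eqref{eq:fit}.
\end{proof}

Say that a version \emph{fits} $c$ if \eqref{eq:fit} holds.  The proof
shows that the theorem is true for every such version.  The choice
just made is the one implicit in \cite{chi}, where conditioning on
$S(t)=c(t)$ is identified with conditioning on creeping at time $t$.
More is true: a single version fits all boundaries.  We next exhibit
it when $S$ has densities.  The general case is
Proposition~\ref{prop:universal}.

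\subsection{Creeping and the conditional law}
In this subsection, assume that $S(t)$ has a p.d.f.\ for each $t>0$.
Call $L(s,\dd u)$, $s\in\Reals$, a \emph{density kernel} of $X(t)$ if
\[
  \pr\{S(t)\in\dd s,\,X(t)\in\dd u\}=\dd s\,L(s,\dd u).
\]
A p.d.f.\ of $S(t)$ times a version is a density kernel, and any two
density kernels agree for a.e.\ $s$.

\begin{lemma} \label{lemma:ck}
  There are density kernels $G_t$ of $X(t)$, Borel in $(t,s)$, such
  that for all $0<a<t$, all $s\in\Reals$ and all Borel $f\ge0$,
  \begin{equation} \label{eq:ck}
    \int f(u)\,G_t(s,\dd u)
    =\mean\int f(u+X(t-a))\,G_a(s-S(t-a),\dd u).
  \end{equation}
  The total mass $g_t(s)$ of $G_t(s,\cdot)$ is a p.d.f.\ of $S(t)$ and
  vanishes for $s\le0$.  If each $S(t)$ has a p.d.f.\ $h_t$ that is
  continuous on $(0,\infty)$, then $g_t=h_t$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
  For kernels $L$, $L'$, put
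  $(L*L')(s,\cdot)=\int L(s-y,\cdot)*L'(y,\cdot)\,\dd y$.  By
  Tonelli's theorem this operation is associative, and it turns
  density kernels of $X(a)$ and $X(b)$ into one of $X(a+b)$.  Altering
  a factor on a null set does not change the result at any $s$.  So if
  $L_t$ are arbitrary density kernels and $0<a<b<t$, then at every $s$,
  \[
    L_a*L_{t-a}=L_a*L_{b-a}*L_{t-b}=L_b*L_{t-b}.
  \]
  Let $G_t$ be this common value.  It is a density kernel of $X(t)$
  that vanishes for $s\le0$, and $G_t=G_a*G_{t-a}$ at every $s$.  This
  is \eqref{eq:ck}, whose right side is Borel in $(t,s)$.  Finally,
  $g_t(s)=2\int_0^{s/2}h_{t/2}(s-y)\,h_{t/2}(y)\,\dd y$ is continuous
  in $s>0$ by dominated convergence, so it equals $h_t(s)$.
\end{proof}

The \emph{canonical version} is $k_t(s,\cdot)=G_t(s,\cdot)/g_t(s)$
where $0<g_t(s)<\infty$, and any fixed probability measure elsewhere.

\begin{prop} \label{prop:creep}
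  For every boundary $c$,
  \begin{equation} \label{eq:vector}
    \pr\{\tau\in\dd t,\,X(\tau)\in\dd u,\,S(\tau)=c(\tau)\}
    =|\dd c(t)|\,G_t(c(t),\dd u).
  \end{equation}
  Consequently, \eqref{eq:creep} holds and the canonical version fits
  $c$.
\end{prop}
\begin{proof}
  Fix $a>0$ and a Borel function $f(t,u)\ge0$.  For $t\ge a$, let
  \begin{gather*}
    W(t)=X(t)-X(a),\qquad Y(t)=\norm{W(t)}-c(t),\\
    F(t)=\int f(t,u+W(t))\,G_a(-Y(t),\dd u).
  \end{gather*}
  By \eqref{eq:monotone}, $\tau$ is the only possible solution of
  $S(t)=c(t)$.  Hence
  \[
    \xi:=f(\tau,X(\tau))\,\cf{\tau>a,\,S(\tau)=c(\tau)}
    =\sum_{t>a:\,Y(t)=-S(a)}f(t,X(a)+W(t)).
  \]
  The pair $(S(a),X(a))$ is independent of $W$ and has law
  $\dd s\,G_a(s,\dd u)$.  By (P1), $Y$ is strictly increasing and the
  non-atomic part of $\dd Y$ is $|\dd c|$.  So by
  Lemma~\ref{lemma:change},
  \[
    \mean[\xi\gv W]=\int_\Reals\dd s\sum_{t>a:\,Y(t)=-s}F(t)
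    =\int_{(a,\infty)}F(t)\,|\dd c(t)|.
  \]
  By \eqref{eq:ck}, $\mean F(t)=\int f(t,u)\,G_t(c(t),\dd u)$.  Taking
  expectations proves \eqref{eq:vector} on $t>a$, and $a$ is
  arbitrary.  Integrating over $u$ gives \eqref{eq:creep}.  In
  particular, $g_t(c(t))<\infty$ for $|\dd c|$-a.e.\ $t$, so
  \eqref{eq:vector} and \eqref{eq:nojump} give \eqref{eq:fit}.
\end{proof}

\begin{theorem} \label{thm:conditional}
  Suppose each $S(t)$, $t>0$, has a p.d.f., and the boundary $c$ is
  locally absolutely continuous.  Let $g_t$ be as in
  Lemma~\ref{lemma:ck} and $k$ the canonical version.  Then $\tau$ has
  p.d.f.
  \[
    w(t)=-c'(t)\,g_t(c(t))
    +\int_{[0,c(t)]}\overline\Pi_S(c(t)-s)\,\pr\{S(t)\in\dd s\}.
  \]
  In particular, $\tau$ avoids any given Lebesgue null set w.p.~1.
  Moreover, for $v\ne0$,
  \begin{align*}
    &\pr\{X(\tau-)\in\dd u,\,\Delta_X(\tau)\in\dd v\gv\tau=t\}\\
    &\qquad=w(t)^{-1}\,\cf{0\le c(t)-\norm u<\norm v}\,
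    \pr\{X(t)\in\dd u\}\,\Pi(\dd v),\\
    &\pr\{X(\tau-)\in\dd u,\,\Delta_X(\tau)=0\gv\tau=t\}\\
    &\qquad=-w(t)^{-1}\,c'(t)\,g_t(c(t))\,k_t(c(t),\dd u).
  \end{align*}
\end{theorem}
\begin{proof}
  Here $|\dd c(t)|=-c'(t)\,\dd t$.  By \eqref{eq:jump}, \eqref{eq:fit}
  and \eqref{eq:creep}, the law of $(\tau,X(\tau-),\Delta_X(\tau))$ is
  $\dd t$ times a kernel in $(u,v)$ of total mass $w(t)$.  So $w$ is
  the p.d.f.\ of $\tau$, and dividing the kernel by $w(t)$ gives the
  conditional law.
\end{proof}

Theorem~3.7 of \cite{chi} is the case where the densities are jointly
continuous and $c$ is differentiable outside a closed null set.  By
the last part of Lemma~\ref{lemma:ck}, our $g_t$ is then the density
used there.

\section{Validity of the sampling procedure} \label{sec:sampling}
Let $Z$ be a subordinator with no drift and L\'evy measure
$e^{-qx}\cf{x\le r}\Lambda(\dd x)+\chi(\dd x)$.  Here $q\ge0$,
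$0<r\le\infty$, $\chi$ is a finite measure on $(0,\infty)$, and
$\Lambda$ is the L\'evy measure of a subordinator, with infinite mass.
Take independent subordinators $X_1$, $X_2$, $X_3$, $Q$ with no drift
and with L\'evy measures
\[
  e^{-qx}\cf{x\le r}\Lambda(\dd x),\quad
  (1-e^{-qx})\cf{x\le r}\Lambda(\dd x),\quad
  \cf{x>r}\Lambda(\dd x),\quad \chi(\dd x).
\]
The last three measures are finite.  We may take $Z=X_1+Q$.  Let
$X=(X_1,X_2,X_3)$, so that $S=\norm X$ has L\'evy measure $\Lambda$.
The L\'evy measure $\Pi$ of $X$ lives on the coordinate axes.  So
under $\Pi_v$, $v>0$, the first coordinate is $v$ with probability
$e^{-qv}\cf{v\le r}$, and 0 otherwise.

Define $\tau^Z_c$ in the same way as $\tau^S_c$.  Since $Z$ is
strictly increasing, \eqref{eq:monotone} holds for $Z$ as well.
Table~\ref{table} restates the procedure of \cite[Table~1]{chi}, with
the same step numbers.

\begin{table}[ht]
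  \caption{\label{table}Chi's procedure for boundary $c$ and terminal
    time $K$}
  \smallskip\hrule\smallskip
  Start with $T=H=D=0$, $A=K$, $b=c$.
  \begin{enumerate}[topsep=.5ex, itemsep=0em, parsep=.25ex]
  \item If $D=0$, take a fresh copy of $Q$.  Let $D$ be the minimum of
    $A$ and its first jump time, and $J$ its jump at $D$ (0 if there
    is none).
  \item Draw $t_1$ from the law of $\tau^S_{b\wedge r}$.  Let
    $t=t_1\wedge D$.
  \item If $t_1<D$, draw $(s,v)$ from the law of
    $(S(t-),\Delta_S(t))$ given $\tau^S_{b\wedge r}=t$.
  \item If $t_1>D$, draw $s$ from the law of $S(t)$ given
    $S(t)<b(t)\wedge r$, and let $v=0$.
  \item Draw $x$ from the law of $X_1(t)$ given $X_1(t)+X_2(t)=s$.
  \item Keep $v$ with probability $e^{-qv}\cf{v\le r}$, and otherwise
    replace it by 0.
  \item Let $\Delta=v+J\,\cf{t=D}$ and $z=x+\Delta$.  Add $t$ to $T$
    and $z$ to $H$.
  \item If $z<b(t)$ and $t<A$, replace $(A,D,b)$ by
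    $(A-t,\,D-t,\,b(t+\cdot)-z)$ and repeat from step~1.  Otherwise
    return $(T,H-\Delta,\Delta)$.
  \end{enumerate}
  \smallskip\hrule
\end{table}

In step~5, $s$ may lie on the boundary, so the conditional law has to
be specified.  Always $s\le r$.  For Borel $B\subset[0,r]$, the event
$\{S(t)\in B\}$ equals $\{X_1(t)+X_2(t)\in B,\,X_3(t)=0\}$.  As $X_3$
is independent of $(X_1,X_2)$, conditioning $X_1(t)$ on
$X_1(t)+X_2(t)=s$ is the same as conditioning it on $S(t)=s$.  Thus,
as in \cite{chi}, step~5 draws the first coordinate under
$k_t(s,\cdot)$, for a version $k$ that fits $b\wedge r$.

\begin{theorem} \label{thm:sampling}
  Let $c$ be a boundary and $0<K\le\infty$, or let $c\equiv\infty$ and
  $0<K<\infty$.  Put $\theta=\tau^Z_c\wedge K$.  Then w.p.~1 the
  procedure makes finitely many iterations, and the triple it returns
  has the law of $(\theta,Z(\theta-),\Delta_Z(\theta))$.
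\end{theorem}
\begin{proof}
  Step~1 only reads off the successive jumps of $Q$, so we draw $Q$ in
  advance and treat it as fixed.  We realize the other steps on the
  path of $X$, in such a way that each iteration starts from a
  stopping time $T<\theta$ with
  \begin{equation} \label{eq:state}
    H=Z(T),\qquad A=K-T,\qquad b=c(T+\cdot)-Z(T).
  \end{equation}
  This holds at $T=0$.  Suppose it holds at the start of an iteration,
  and let $T$ keep its starting value.  After step~1, $T+D$ is the
  minimum of $K$ and the first jump time of $Q$ after $T$.

  Given the past, $X'=X(T+\cdot)-X(T)$ is a copy of $X$, and
  $b\wedge r$ is a boundary or identically $\infty$.  Let $t_1$ be the
  passage time of $S'=\norm{X'}$ across it, and $t=t_1\wedge D$, which
  is finite.  By \eqref{eq:monotone}, (P1) and (P3), $t_1\ne D$
  w.p.~1, and $t_1>D$ exactly when $S'(D)<b(D)\wedge r$.  So
  steps~2--4 draw $(t,s,v)=(t,S'(t-),\Delta_{S'}(t))$.  Given this
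  triple, $(X'(t-),\Delta_{X'}(t))$ has law
  $k_t(s,\cdot)\otimes\Pi_v$.  For $t<D$ this is
  Theorem~\ref{thm:joint}.  For $t=D$ it holds because $k$ is a
  version and $X'$ has no jump at $D$.  So steps~5 and 6 draw
  $X_1'(t-)$ and $\Delta_{X_1'}(t)$, and step~7 produces
  \[
    \Delta=\Delta_Z(T+t),\qquad z=Z(T+t)-Z(T).
  \]
  For $0<y<t$ we have $Z(T+y)-Z(T)=X_1'(y)\le S'(y)<b(y)$.  Also
  $t\le A$.  Hence $T+t\le\theta$.  By \eqref{eq:monotone} for $Z$,
  the test in step~8 says precisely that $T+t<\theta$.  Thus the
  procedure either restores \eqref{eq:state} at the stopping time
  $T+t$, or returns $(\theta,Z(\theta-),\Delta_Z(\theta))$.

  It remains to count.  Consider an iteration that passes the test in
  step~8, and suppose $X_2+X_3+Q$ has no jump in $(T,T+t]$.  Then
  $t\ne D$, so $t=t_1$ and $b(t)\wedge r\le S'(t)=z<b(t)$.  This
  forces $z\ge r$.  The intervals $(T,T+t]$ of the iterations that
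  pass the test are disjoint subsets of $(0,\theta)$.  So the total
  number of iterations is at most
  \[
    1+\#\{\text{jumps of $X_2+X_3+Q$ in $(0,\theta)$}\}+Z(\theta-)/r.
  \]
  This is finite w.p.~1, since $\theta<\infty$ and $X_2+X_3+Q$ has a
  finite L\'evy measure.
\end{proof}

When $S$ has densities, the canonical version is the one that
\cite[Section~6]{chi} uses to carry out step~5.  Indeed, let $\lambda$
be the jump rate of $X_2$ and $p_t(x)=e^{\lambda t-qx}g_t(x)$.  By
exponential tilting,
$\pr\{X_1(t)\in\dd x,\,X_3(t)=0\}=p_t(x)\,\dd x$ for $x\le r$.  So for
$s\le r$, a density kernel of $X(t)$ is given by
\[
  \int f(u)\,L_t(s,\dd u)
  =\mean\big[p_t(s-X_2(t))\,f(s-X_2(t),X_2(t),0)\big].
\]
Since $p_a*p_{t-a}=p_t$ everywhere, $G_t=L_a*L_{t-a}=L_t$ at every
$s\le r$.  The law in step~5 is therefore proportional to
$e^{-qx}g_t(x)\,\pr\{s-X_2(t)\in\dd x\}$, which is formula (6.7) of
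\cite{chi}.

\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\section*{Appendix}
The following supplement shows that, with or without densities, the
version in Theorems~\ref{thm:joint} and \ref{thm:sampling} can be
chosen once and for all.  The idea of regularizing in reversed time
comes from Chung and Walsh \cite{cw}.  We use one more textbook fact:
w.p.~1, a bounded submartingale indexed by a countable dense subset of
an interval has one-sided limits along that set at every interior
point \cite[Section~II.2]{ry}.

\begin{prop} \label{prop:universal}
  There is a version that fits every boundary.
\end{prop}
\begin{proof}
  Take a version $k^0$ with $k^0_t(s,\cdot)$ carried by
  $\{\norm u=s\}$ for all $s\ge0$.  For $t>0$ and $n\ge1$, let
  $t_n=2^{-n}(\lfloor2^nt\rfloor+1)$ and
  \[
    k^n_t(s,\cdot)=\mean\,k^0_{t_n}(s+S(t_n-t),\cdot).
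  \]
  Under this law, $\norm u$ is distributed as $s+S(t_n-t)$, so the
  sequence is tight.  It therefore converges weakly if and only if the
  integrals $k^n_t(s,\phi)$ converge for all
  $\phi(u)=e^{-\langle\beta,u\rangle}$ with $\beta\in[0,\infty)^d$
  rational.  Let $k_t(s,\cdot)$ be the limit on the Borel set where it
  exists, and $k^0_t(s,\cdot)$ elsewhere.

  Fix such a $\phi$.  Let $(\mathcal F_t)$ be the usual filtration of
  $X$ and $\mathcal G_t=\sigma(S(y):y\ge t)$.  For dyadic $t>0$, by
  independence of increments,
  \[
    M_t:=k^0_t(S(t),\phi)=\mean[\phi(X(t))\gv\mathcal G_t].
  \]
  As $\phi(X(t))$ is non-increasing, $M$ is a bounded submartingale in
  reversed time.  So w.p.~1 it has a right limit $M_{t+}$ at every
  $t>0$.  For a stopping time $0<\rho<\infty$, the strong Markov
  property gives
  $k^n_\rho(S(\rho),\phi)=\mean[M_{\rho_n}\gv\mathcal F_\rho]$.  By
  dominated convergence this converges w.p.~1, for all the countably
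  many $\phi$.  Hence
  \begin{equation} \label{eq:limit}
    k_\rho(S(\rho),\phi)=\mean[M_{\rho+}\gv\mathcal F_\rho].
  \end{equation}
  For constant $\rho=t$, the $\sigma$-fields $\mathcal G_{t_n}$
  increase and generate $\mathcal G_t$, while
  $\phi(X(t_n))\to\phi(X(t))$ boundedly.  So
  $M_{t+}=\mean[\phi(X(t))\gv\mathcal G_t]=\mean[\phi(X(t))\gv S(t)]$,
  and \eqref{eq:limit} shows that $k$ is a version.

  Now let $c$ be a boundary, $\tau=\tau^S_c$,
  $C=\{S(\tau)=c(\tau)\}$, and let $h$ be bounded and continuous.  Let
  $B$ be the event that $0<S(t)-c(t)<\rx$ for some positive multiple
  $t$ of $2^{-n}$.  On $B$, let $\sigma$ be the largest such $t$.
  Since $B\cap\{\sigma=t\}\in\mathcal G_t$, the variable
  \[
    \xi_{n,\rx}=\mathbf 1_B\,h(\sigma)\,[\phi(X(\sigma))-M_\sigma]
  \]
  has mean 0.  Off $C$, the event $B$ fails for all $n$ once
  $\rx<S(\tau)-c(\tau)$.  On $C$, it occurs for all large $n$, with
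  $\tau<\sigma<\tau^S_{c+\rx}$, and $\tau^S_{c+\rx}\downarrow\tau$ as
  $\rx\downarrow0$.  So w.p.~1,
  \[
    \lim_{\rx\downarrow0}\limsup_{n\to\infty}|\xi_{n,\rx}-\xi|=0,
    \quad\text{where}\quad
    \xi=\mathbf 1_C\,h(\tau)\,[\phi(X(\tau))-M_{\tau+}].
  \]
  These variables are uniformly bounded, so $\mean\xi=0$ by Fatou's
  lemma.  Applying \eqref{eq:limit} with $\rho=\tau$, we get
  \[
    \mean[\mathbf 1_C\,h(\tau)\,\phi(X(\tau))]
    =\mean[\mathbf 1_C\,h(\tau)\,k_\tau(c(\tau),\phi)].
  \]
  By \eqref{eq:nojump} and the uniqueness of Laplace transforms, this
  is \eqref{eq:fit}.
\end{proof}

\end{document}
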